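# A short proof of the structure theorem for coassociative magmatic bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holtkamp, Loday and Ronco proved that $(As, Mag, MagFine)$ is a good triple of operads over any field. We give a short, self-contained proof. The main step constructs the enveloping algebra of an arbitrary $MagFine$-algebra directly on its tensor module. The structure theorem, the equivalence of categories, the freeness of the primitive operad and its enumeration by the Fine numbers all follow from this construction.

## 1. Introduction

### Conventions

We work over a field $\mathbb K$ of any characteristic. An *algebra* is a vector space $M$ with a bilinear product $x\cdot y$, subject to no identity. We write
$$\operatorname{as}(x,y,z)=(x\cdot y)\cdot z-x\cdot(y\cdot z),$$
and on $M\otimes M$ we put $x\cdot(p\otimes q)=(x\cdot p)\otimes q$ and $(p\otimes q)\cdot y=p\otimes(q\cdot y)$. These two actions commute.

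A *bialgebra* is an algebra $H$ with a coassociative linear map $\delta:H\to H\otimes H$ such that
$$\delta(x\cdot y)=\delta(x)\cdot y+x\cdot\delta(y)+x\otimes y. \tag{1}$$
Put $\operatorname{Prim}H=\ker\delta$. Let $\delta_n:H\to H^{\otimes n}$ be the iterated coproduct, with $\delta_1=\mathrm{id}$. We call $H$ *connected* if every element is killed by some $\delta_n$. These bialgebras are exactly the augmentation ideals of the unital $As^c$-$Mag$-bialgebras of [HLR]. The routine translation is recalled in Section 5.

For a vector space $A$, let $T(A)=\bigoplus_{n\ge1}A^{\otimes n}$. Elements of $A$ are *letters*, and pure tensors are *words*. A word $w$ has length $|w|\ge 1$. Juxtaposition of words always means concatenation. Throughout, $a,c$ are letters and $u,v,w$ are words. All formulas involving words are multilinear in the letters and are extended linearly.

With the deconcatenation coproduct $w\mapsto\sum_{w=uv}u\otimes v$, the space $T(A)$ is the cofree connected coassociative coalgebra on $A$. Its primitive part is $A$.

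A linear map $f$ from $A$ to an algebra $M$ has a *left comb extension* $\hat f:T(A)\to M$, defined by
$$\hat f(a)=f(a),\qquad \hat f(wc)=\hat f(w)\cdot f(c).$$
When $f$ is the inclusion of a subspace of $M$, we write $[w]$ for $\hat f(w)$.

A *$MagFine$-algebra* is a vector space $A$ with $n$-ary operations $m^n_i$, for $n\ge3$ and $1\le i\le n-2$, subject to no relation. We collect these into one linear map
$$m:A\otimes T(A)\otimes T(A)\to A,\qquad m(a,u,v)=m^{|auv|}_{|v|}(auv).$$
Every algebra is a $MagFine$-algebra under
$$\begin{aligned}
\mu(a,u,c)&=\operatorname{as}(a,[u],c),\\
\mu(a,u,vc)&=\operatorname{as}(a,[u],[v]\cdot c)-\operatorname{as}(a,[u],[v])\cdot c .
\end{aligned}\tag{2}$$
These are exactly the operations $\mu^n_i$ of [HLR, §2.5].

The *enveloping algebra* $U(A)$ of a $MagFine$-algebra $A$ is the quotient of the free algebra $Mag(A)$ by the ideal generated by all elements $\mu(a,u,v)-m(a,u,v)$ with letters in $A$. The canonical map $\iota:A\to U(A)$ is thus the universal $MagFine$-morphism from $A$ to an algebra.

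### The theorem

**Theorem** ([HLR, Theorem 3.1, Proposition 3.3, Corollaries 3.4 and 3.5]). *The primitive part of every bialgebra is closed under $\mu$. Moreover:*

**(I)** *For every $MagFine$-algebra $A$, the algebra $U(A)$ has a unique bialgebra structure in which $\iota(A)$ is primitive. The map $\hat\iota:T(A)\to U(A)$ is an isomorphism of coalgebras.*

**(II)** *For a bialgebra $H$, the following are equivalent:*

- *(a) $H$ is connected;*
- *(b) $H\cong U(\operatorname{Prim}H)$ as a bialgebra;*
- *(c) $H$ is cofree among connected coassociative coalgebras.*

**(III)** *The functors $U$ and $\operatorname{Prim}$ are inverse equivalences between $MagFine$-algebras and connected bialgebras.*

**(IV)** *The assignment $m^n_i\mapsto\mu^n_i$ is an isomorphism of operads $MagFine\cong\operatorname{Prim}Mag$, and $Mag\cong As\circ MagFine$ as functors. The nonsymmetric arity $n$ component of $MagFine$ has dimension the Fine number $F_{n-1}$.*

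### Previous proofs

The proof in [HLR] has three main ingredients.

1. Loday's general structure theorem for generalized bialgebras [Lo] gives the result with the unidentified operad $\operatorname{Prim}Mag$ in place of $MagFine$.
2. A case analysis of products of combs in the free algebra is used to show that $MagFine\to\operatorname{Prim}Mag$ is injective [HLR, 2.9–2.10].
3. Surjectivity follows by comparing two Poincaré series, one of which is computed by Koszul duality.

The appendix of [HLR] gives a second route to (II), through an explicit idempotent. The multiplicativity of the resulting map $H\to U(\operatorname{Prim}H)$ is only outlined there, and that route does not give $\operatorname{Prim}U(A)=A$ or (IV).

The associative case is due to Loday and Ronco [LR]. Leroux [Le, §4] adapted the proof of [HLR] to several products. Artenstein, González and Ronco [AGR] computed a basis of the primitive elements of free algebras, also for several products, by Möbius inversion in the Tamari lattice. I know of no earlier proof of the full theorem that is simpler than the original one.

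### What is new

The contribution is the proof. Its new step is the direct proof of Proposition 1, which says that $\hat\iota$ is bijective for every $MagFine$-algebra. This step uses no coproduct.

The idea is as follows. To define a product on $T(A)$, one must give a value for each of the $n-1$ ways of cutting a word of length $n$ in two. The last cut is fixed by the choice of left combs. The $n-2$ operations of arity $n$ prescribe exactly the differences between the first cut and the other $n-2$ cuts. So there is exactly one solution, and there is no compatibility condition to check.

This makes all three ingredients above unnecessary, as well as the idempotent. The rest of the proof consists of two short known arguments, both given in full. Lemma 2 is a compressed form of the computations in [HLR, 1.5, 2.7, 2.8], and Lemma 3 is a standard filtration argument for connected coalgebras. The general strategy of building a structure on the expected space of normal forms is classical, as in the usual proof of the Poincaré–Birkhoff–Witt theorem for Lie algebras.

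## 2. The enveloping algebra

**Proposition 1.** *For every $MagFine$-algebra $A$, the map $\hat\iota:T(A)\to U(A)$ is bijective.*

*Proof.* Write $T=T(A)$. We give $T$ a product for which it has the universal property of $U(A)$.

**Step 1: restating the relations.** Define $R:A\otimes T\otimes T\to T$ by
$$R(a,u,c)=m(a,u,c),\qquad R(a,u,vc)=m(a,u,vc)+R(a,u,v)\,c .$$
Then $R(a,u,v)$ is a sum of words of length at most $|v|$.

A linear map $f$ from $A$ to an algebra $M$ is a $MagFine$-morphism if and only if
$$\operatorname{as}(\hat fa,\hat fu,\hat fv)=\hat fR(a,u,v)\qquad\text{for all }a,u,v. \tag{3}$$
Indeed, let $E(a,u,v)$ be the left side minus the right side. By (2), $f$ is a morphism exactly when all the elements $E(a,u,c)$ and $E(a,u,vc)-E(a,u,v)\cdot f(c)$ vanish. By induction on $|v|$, this is equivalent to $E=0$.

**Step 2: the product.** We construct a product on $T$, given on words $x,y$ by
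$$x*y=xy+d(x,y),$$
where $d(x,y)$ is a linear combination of words shorter than $xy$. We require
$$x*c=xc,\qquad (a*u)*v-a*(u*v)=R(a,u,v). \tag{4}$$
In terms of $d$, these conditions read
$$d(x,c)=0,\qquad d(au,v)-d(a,uv)=S(a,u,v), \tag{5}$$
where
$$S(a,u,v)=R(a,u,v)-d(a,u)*v+a*d(u,v).$$

We define $d(x,y)$ by induction on the total length $n=|xy|$. For $n=2$, put $d=0$. If $|auv|=n\ge3$, then $S(a,u,v)$ involves $d$ and $*$ only in total length less than $n$. Hence it is already defined, and it is a combination of words of length less than $n$. Put first
$$d(a,uc)=-S(a,u,c),$$
and then
$$d(au,v)=d(a,uv)+S(a,u,v).$$
The first formula covers the pairs $(x,y)$ with $|x|=1$, and the second covers those with $|x|\ge2$. Together they give $d(au,c)=0$. So (5) holds, and therefore (4) holds.

By the first equation of (4), the inclusion $j:A\to(T,*)$ satisfies $\hat j=\mathrm{id}_T$. In particular $A$ generates $(T,*)$. By the second equation and Step 1, $j$ is a $MagFine$-morphism.

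**Step 3: the universal property.** Let $f:A\to M$ be a $MagFine$-morphism to an algebra. We show that
$$D(x,y)=\hat f(x*y)-\hat fx\cdot\hat fy$$
vanishes, by induction on $n=|xy|$. The definition of $\hat f$ gives $D(x,c)=0$ for all $x$, which includes the case $n=2$.

Let $|auv|=n\ge3$. The products $a*u$ and $u*v$ differ from $au$ and $uv$ by shorter words, so the induction hypothesis gives
$$\begin{aligned}
\hat f\big((a*u)*v\big)&=D(au,v)+(\hat fa\cdot\hat fu)\cdot\hat fv,\\
\hat f\big(a*(u*v)\big)&=D(a,uv)+\hat fa\cdot(\hat fu\cdot\hat fv).
\end{aligned}$$
Subtracting, and using (3) and (4), we get $D(au,v)=D(a,uv)$. Thus $D$ takes the same value on all cuts of a given word of length $n$. It vanishes on the last cut, so it vanishes on all of them.

Therefore $\hat f:(T,*)\to M$ is an algebra morphism extending $f$. It is the only one, because $A$ generates $T$. So $j$ has the same universal property as $\iota$, and $\hat\iota:(T,*)\to U(A)$ is an isomorphism. ∎

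For example, for letters $a,b,c,e$ the recursion gives
$$\begin{aligned}
a*(bc)&=abc-m(a,b,c),\\
a*(bce)&=abce-m(a,b,c)\,e-m(a,bc,e),\\
(ab)*(ce)&=abce-a\,m(b,c,e)+m(a,b,ce)-m(a,bc,e).
\end{aligned}$$

## 3. Two lemmas on the coproduct

**Lemma 2.** *Let $M$ be an algebra, let $\delta:M\to M\otimes M$ be a linear map satisfying (1), not assumed coassociative, and let $P=\ker\delta$. Then:*

- *(i) $\delta[w]=\sum_{w=uv}[u]\otimes[v]$ for every word $w$ with letters in $P$;*
- *(ii) $P$ is closed under $\mu$.*

*Proof.* For $z\in M$ and $c\in P$, relation (1) reads
$$\delta(z\cdot c)=\delta(z)\cdot c+z\otimes c. \tag{6}$$
This gives (i) by induction on $|w|$.

For (ii), fix $a\in P$ and $y\in M$, and put $L(z)=\operatorname{as}(a,y,z)$. By (1),
$$\begin{aligned}
\delta\big((a\cdot y)\cdot z\big)&=a\cdot\delta(y)\cdot z+a\otimes(y\cdot z)+(a\cdot y)\otimes z+(a\cdot y)\cdot\delta(z),\\
\delta\big(a\cdot(y\cdot z)\big)&=a\cdot\delta(y)\cdot z+a\otimes(y\cdot z)+(a\cdot y)\otimes z+a\cdot\big(y\cdot\delta(z)\big).
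\end{aligned}$$
Hence $\delta\circ L=(L\otimes\mathrm{id})\circ\delta$. For $c\in P$ it follows that $L(c)\in P$. Using (6) twice, we also get
$$\delta\big(L(z\cdot c)\big)=\delta\big(L(z)\big)\cdot c+L(z)\otimes c=\delta\big(L(z)\cdot c\big),$$
so $L(z\cdot c)-L(z)\cdot c\in P$. For $y=[u]$ and $z=[v]$, these are the two expressions in (2). ∎

**Lemma 3.** *Let $H$ be a connected bialgebra and $P=\operatorname{Prim}H$. Then $\omega:T(P)\to H$, $w\mapsto[w]$, is an isomorphism of coalgebras.*

*Proof.* By Lemma 2(i), $\omega$ is a coalgebra morphism. Consequently $\delta_n\omega(w)=w\in H^{\otimes n}$ if $|w|=n$, and $\delta_n\omega(w)=0$ if $|w|<n$. If $t\in T(P)$ is nonzero with top component in length $n$, then $\delta_n\omega(t)$ is that component. So $\omega$ is injective.

For surjectivity, we show by induction that $\ker\delta_n\subseteq\operatorname{im}\omega$. This is clear for $n=1$. Suppose $\delta_{n+1}x=0$ and put $t=\delta_nx$. By coassociativity, applying $\delta$ to any one factor of $t$ gives $0$. Hence
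$$t\in\bigcap_{i=1}^nH^{\otimes(i-1)}\otimes P\otimes H^{\otimes(n-i)}=P^{\otimes n}.$$
Then $\delta_n(x-\omega(t))=0$, so $x\in\operatorname{im}\omega$ by induction. ∎

## 4. Proof of the theorem

Primitive elements are closed under $\mu$ by Lemma 2(ii).

**(I)** The free algebra $M=Mag(A)$ is graded, with $M_1=A$ and $M_n=\bigoplus_{p+q=n}M_p\otimes M_q$ for $n\ge2$. So the condition $\delta(A)=0$ and relation (1) define recursively a linear map $\delta:M\to M\otimes M$. By Lemma 2(ii), it kills the generators $\mu(a,u,v)-m(a,u,v)$ of the ideal $I$ defining $U(A)$.

By (1), the subspace
$$\{x\in I:\ \delta(x)\in I\otimes M+M\otimes I\}$$
is an ideal of $M$. It contains the generators of $I$, so it equals $I$. Hence $\delta$ descends to $U(A)$, where it satisfies (1) and kills $\iota(A)$. It is the only such map, since $\iota(A)$ generates $U(A)$.

By Lemma 2(i), the bijection $\hat\iota$ of Proposition 1 carries deconcatenation to $\delta$. Thus $\delta$ is coassociative and $\hat\iota$ is an isomorphism of coalgebras.

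**(II)** Assume (a) and put $P=\operatorname{Prim}H$. The inclusion $P\to H$ is a $MagFine$-morphism, so it extends to an algebra morphism $\psi:U(P)\to H$. Clearly $\psi\circ\hat\iota=\omega$. Both $\hat\iota$ and $\omega$ are coalgebra isomorphisms, by (I) and Lemma 3. Hence $\psi$ is a bialgebra isomorphism, which is (b). By (I), (b) implies (c). Trivially (c) implies (a).

**(III)** For a $MagFine$-morphism $g$, the algebra morphism $U(g)$ corresponds under $\hat\iota$ to $\bigoplus_n g^{\otimes n}$, which respects deconcatenation. So $U$ is a functor to connected bialgebras. The natural map $\iota:A\to\operatorname{Prim}U(A)$ is an isomorphism by (I), because $\operatorname{Prim}T(A)=A$. For connected $H$, the natural map $\psi:U(\operatorname{Prim}H)\to H$ is an isomorphism by the proof of (II).

**(IV)** Let $A=MagFine(V)$ be the free $MagFine$-algebra on a vector space $V$. Algebra morphisms $U(A)\to M$ correspond to $MagFine$-morphisms $A\to M$, and hence to linear maps $V\to M$. So $U(A)=Mag(V)$. The coproducts agree, since both kill $V$ and satisfy (1).

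Under this identification, $\iota:MagFine(V)\to Mag(V)$ is the map induced by the operad morphism $m^n_i\mapsto\mu^n_i$. By (I), it is injective with image $\operatorname{Prim}Mag(V)$, and
$$Mag(V)\cong T\big(MagFine(V)\big)$$
naturally in $V$. These are the two asserted isomorphisms.

Finally, take $V$ one-dimensional and in degree $1$. The last isomorphism preserves degrees. The Hilbert series $C(x)$ of $Mag(V)$ satisfies $C=x+C^2$, so $C=\frac12(1-\sqrt{1-4x})$. If $F(x)$ is the Hilbert series of $MagFine(V)$, the isomorphism gives $C=F/(1-F)$. Therefore
$$F=\frac{C}{1+C}=\frac{1+2x-\sqrt{1-4x}}{2(2+x)}=x+x^3+2x^4+6x^5+18x^6+\cdots,$$
which is the generating series $\sum_{n\ge1}F_{n-1}x^n$ of the Fine numbers [DS]. ∎

## 5. Remarks

**Units.** In [HLR], a bialgebra $\mathcal H$ has a unit $1$ and a counit $\varepsilon$, with $\Delta(1)=1\otimes1$ and
$$\Delta(x\cdot y)=\Delta(x)\cdot y+x\cdot\Delta(y)-x\otimes y.$$
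Applying $\varepsilon\otimes\varepsilon$ gives $\varepsilon(x\cdot y)=\varepsilon(x)\varepsilon(y)$. So $H=\ker\varepsilon$ is an ideal and $\mathcal H=\mathbb K1\oplus H$. On $H$, put $\delta(x)=\Delta(x)-x\otimes1-1\otimes x$. The displayed relation then becomes (1). Conversely, adjoining a unit to $H$ recovers $\mathcal H$. The unital enveloping algebra and the counital cofree coalgebra are $\mathbb K1\oplus U(A)$ and $\mathbb K1\oplus T(A)$.

Connectedness is defined in [HLR] by requiring the coradical filtration to be exhaustive. On $H$, this filtration is $\mathcal F_0=0$, $\mathcal F_r=\delta^{-1}(\mathcal F_{r-1}\otimes\mathcal F_{r-1})$. We have
$$\delta_{r+1}=(\delta_r\otimes\mathrm{id})\delta=(\mathrm{id}\otimes\delta_r)\delta,\qquad \ker(\delta_r\otimes\mathrm{id})\cap\ker(\mathrm{id}\otimes\delta_r)=\ker\delta_r\otimes\ker\delta_r,$$
so $\mathcal F_r=\ker\delta_{r+1}$ by induction. The two definitions of connectedness therefore agree, and the theorem proved above is equivalent to the unital statement of [HLR].

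**Ground rings.** Proposition 1 and Lemma 2 use neither division nor flatness. Hence (I) and the two isomorphisms in (IV) hold, with the same proofs, for arbitrary modules over any commutative ring. In particular, the operations $\mu_i^n$ freely generate the primitive operad over $\mathbb Z$.
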